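\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[Symmetry of fractional bubble clusters]{Rotational symmetry of double bubbles and isoperimetric clusters for the fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 49Q20, 35R11; Secondary 49Q10, 35B06}
\keywords{fractional perimeter, isoperimetric clusters, double bubble, reflection positivity, concavity of the isoperimetric profile}

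\begin{document}

\begin{abstract}
Let $d\geq 2$ and $s\in(0,1)$, and let $\E$ be a cluster of $N$ chambers in $\R^d$ that minimizes the fractional $s$-perimeter for prescribed volumes. For $N\leq d$, we prove that $\E$ is invariant under all rotations and reflections about an affine subspace of dimension $N-1$. In particular, every fractional double bubble is a figure of revolution, whatever the order $s$, the dimension, and the volumes. For every $N\geq 2$, we show that the boundary of $\E$ is connected and contains a point where at least three phases meet. From these facts, we deduce that the least $s$-perimeter enclosing two volumes is a strictly concave and strictly increasing function of the volumes, and that the smaller bubble has the higher pressure. This carries the symmetry and concavity theorems of White and Hutchings (J. Geom. Anal., 7:285--304, 1997) over to the clusters of Colombo-Maggi (Nonlinear Anal., 153:243--274, 2017). We also obtain the symmetry of vector-valued minimizers of the $W^{s,p}$-energy for $1\leq p\leq 2$, and of minimal partitions of the sphere.
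\end{abstract}
\maketitle

\section{Introduction}
For $d\geq 2$ and $s\in(0,1)$, the interaction of two disjoint measurable sets $A,B\subset\R^d$ and the fractional $s$-perimeter of $A$ (see~\cite{CRS}) are
\begin{equation*}
L_s(A,B)=\int_A\int_B\frac{\dd y\dd x}{|x-y|^{d+s}},\qquad P_s(A)=L_s(A,\R^d\setminus A).
\end{equation*}
An \emph{$N$-cluster} $\E=(E_1,\dots,E_N)$ is a family of disjoint measurable sets of finite measure, called \emph{chambers}. We write $E_0=\R^d\setminus(E_1\cup\dots\cup E_N)$ for the exterior, and we call $E_0,\dots,E_N$ the \emph{phases} of $\E$. The $s$-perimeter of $\E$ is
\begin{equation}\label{per}
P_s(\E)=\frac12\sum_{i=0}^N P_s(E_i)=\sum_{0\leq i<j\leq N}L_s(E_i,E_j).
\end{equation}
For $v\in[0,\infty)^N$, we consider the fractional multi-bubble problem
\begin{equation}\label{profile}
I_s(v):=\inf\big\{P_s(\E): |E_i|=v_i\text{ for } i=1,\dots,N\big\}.
\end{equation}
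The function $I_s$ is the \emph{isoperimetric profile}. When all $v_i$ are positive, a minimizer of~\eqref{profile} is an \emph{isoperimetric $N$-cluster}, and for $N=2$ we call it a \emph{fractional double bubble}. Boundaries of phases are understood in the measure-theoretic sense:
\begin{equation*}
\partial E_i=\big\{x: 0<|E_i\cap B_r(x)|<|B_r(x)|\text{ for all } r>0\big\},\qquad \partial\E=\bigcup_{i=0}^N\partial E_i=\bigcup_{i=1}^N\partial E_i .
\end{equation*}
The \emph{pressures} of an isoperimetric cluster are the Lagrange multipliers $p_1,\dots,p_N$ of the volume constraints, that is,
\begin{equation}\label{pressure}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}P_s\big((\mathrm{Id}+tX)(\E)\big)=\sum_{i=1}^N p_i\int_{E_i}\dv X\dd x\quad\text{for all } X\in\mathcal C_c^\infty(\R^d;\R^d).
\end{equation}

We are interested in the shape of the minimizers of~\eqref{profile}. For the classical perimeter, Almgren~\cite{Almgren} proved existence and partial regularity. Developing an idea of White, Hutchings~\cite{Hutchings} proved that \emph{`a minimizing cluster of $N\leq d-1$ bubbles is symmetric about an $(N-1)$-dimensional plane,'} and that \emph{`the least area enclosing two volumes is a strictly concave function of the volumes.'} The proofs of the double bubble conjecture by Hutchings-Morgan-Ritor\'e-Ros~\cite{HMRR} for $d=3$ and by Reichardt~\cite{Reichardt} for $d\geq4$ rest on these two theorems. The planar case is due to Foisy et al.~\cite{Foisy}. For more chambers, we refer to Milman-Neeman~\cite{MN} and to the recent preprint~\cite{LG}.

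In the nonlocal case, balls solve~\eqref{profile} for $N=1$, see Almgren-Lieb~\cite{AL} and Frank-Seiringer~\cite{FS}. For $N\geq2$, Colombo-Maggi~\cite{CM} proved existence and partial regularity. They raised two questions: to understand the singularities of the minimizers, and to characterize the minimizers in basic cases. Towards the first question, Cesaroni-Novaga~\cite{CN} classified the planar minimizing cones for $s$ close to $1$; see also Gabard-Millot~\cite{GM} on nonlocal minimal partitions. Towards the second question, we know of no symmetry result in the literature, even for two equal areas in the plane. The usual tools meet the following difficulties. The argument of White and Hutchings replaces one half of a cluster by the mirror image of the other half. It uses that the area is the sum of the areas of the two halves, whereas in~\eqref{per} the two halves interact. On the other hand, polarization and moving planes need an ordering of the phases that is compatible with the energy. There is no such ordering of three or more phases, because all pairs of phases have the same cost.

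We control the interaction between the two halves by reflection positivity. The reflection method for variational problems with integral constraints was developed by Lopes~\cite{Lopes} and Mari\c s~\cite{Maris}. Lopes-Mari\c s~\cite{LM} extended it to quadratic nonlocal energies, and Frank-Lieb~\cite{FL} applied reflection positivity to the Hardy-Littlewood-Sobolev inequality.

We say that $\E$ is \emph{invariant} under an isometry $R$ if $R(E_i)=E_i$ up to null sets for every $i$. We say that $\E$ is \emph{symmetric about} an affine subspace $V$ if it is invariant under every isometry that fixes $V$ pointwise, and we use the same term for functions. The following theorem collects our main results.

\begin{theorem}\label{main}
Let $d\geq2$ and $s\in(0,1)$.
\begin{enumerate}[label=\rm(\roman*)]
\item \textbf{Symmetry:} If $N\leq d$, then every isoperimetric $N$-cluster in $\R^d$ is symmetric about an affine subspace of dimension $N-1$. In particular, every fractional double bubble is symmetric about a line.
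\item \textbf{Connectedness:} Let $N\geq2$, and let $\E$ be an isoperimetric $N$-cluster. Then $\partial\E$ is connected, some point lies on the boundaries of at least three phases, and $\E$ is not invariant under any point reflection.
\item \textbf{Strict concavity:} For $N=2$, the profile $I_s$ is strictly concave on $[0,\infty)^2$ and strictly increasing in each variable. The pressures of every fractional double bubble are positive, and $p_1>p_2$ whenever $v_1<v_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Theorem~\ref{main}-(i) includes the endpoint $N=d$. Thus planar fractional double bubbles have a mirror line, and fractional triple bubbles in $\R^3$ have a mirror plane.\\
(ii) For $N=2$, Theorem~\ref{main}-(ii) excludes two separate bubbles, a bubble enclosed in the other one, and a centrally symmetric bubble girdled by an equatorial ring. It also shows that the line in~(i) cannot be replaced by a point.\\
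(iii) Theorem~\ref{main} reduces the fractional double bubble problem to a problem in a half-plane, but it is not a full classification. We do not prove that the minimizer is unique, or that each chamber is connected.
\end{remark}

The proof goes as follows. Cutting a cluster along a hyperplane and doubling each half gives two clusters. Their average $s$-perimeter is strictly smaller than that of the original cluster, unless the latter is symmetric (Proposition~\ref{reflection}). Hence every hyperplane that bisects all chambers of a minimizer is a mirror, and the Borsuk-Ulam theorem provides enough such hyperplanes (Proposition~\ref{bisection}). If the boundary of a minimizer were disconnected, we could translate one piece, and the energy would be a strictly superharmonic function of the translation (Proposition~\ref{translation}). Finally, if strict concavity failed, some double bubble would have a mirror in every direction, and this contradicts the connectedness.

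Section~\ref{tools} contains the reflection inequality, the bisection argument, and the basic properties of minimizers. We prove Theorem~\ref{main} in Section~\ref{proofs}. That section closes with symmetry theorems for vector-valued Gagliardo energies and for partitions of the sphere.

\section{Even reflections, bisecting hyperplanes, and translations}\label{tools}
Here we first study the effect of even reflections on nonlocal energies. Then we record the properties of isoperimetric clusters that we need.

\subsection{Even reflections and their properties}
For an open affine half-space $H\subset\R^d$, let $\sigma_H$ be the reflection in $\partial H$. For $\alpha>0$ and a real or complex measurable function $w$, we set
\begin{equation*}
[w]_\alpha^2=\int_{\R^d}\int_{\R^d}\frac{|w(x)-w(y)|^2}{|x-y|^{d+\alpha}}\dd y\dd x,
\end{equation*}
so that $2P_s(A)=[\one_A]_s^2$.

\begin{definition}
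The two even reflections of a map $w$ on $\R^d$ with respect to $H$ are
\begin{equation*}
T_Hw=\begin{cases}w&\text{in } H,\\ w\circ\sigma_H&\text{in }\R^d\setminus H,\end{cases}
\qquad
T^Hw=\begin{cases}w\circ\sigma_H&\text{in } H,\\ w&\text{in }\R^d\setminus H.\end{cases}
\end{equation*}
The clusters $T_H\E$ and $T^H\E$ are obtained by applying $T_H$ and $T^H$ to each $\one_{E_i}$.
\end{definition}

The chambers of $T_H\E$ have volumes $2|E_i\cap H|$, and those of $T^H\E$ have volumes $2|E_i\setminus H|$. Part~(i) of the next proposition is due to Lopes-Mari\c s~\cite{LM}; see also~\cite{FL}. Since the equality case is essential for us, we include a proof.

\begin{proposition}\label{reflection}
Let $H$ be an open affine half-space.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\alpha\in(0,2)$, and let $w\in L^2(\R^d)$ satisfy $[w]_\alpha<\infty$. Then
$[T_Hw]_\alpha^2+[T^Hw]_\alpha^2\leq2[w]_\alpha^2$, with equality if and only if $w=w\circ\sigma_H$ a.e.
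\item Let $\E$ be a cluster with $P_s(\E)<\infty$. Then
\begin{equation}\label{cluster-refl}
P_s(T_H\E)+P_s(T^H\E)\leq2P_s(\E),
\end{equation}
with equality if and only if $\E$ is invariant under $\sigma_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $w$ is real and that $H=\{x=(x_1,x'):x_1>0\}$.

\noindent\textbf{Step 1.} We compute the deficit. Let $a$ and $b$ be the restrictions of $w$ and $w\circ\sigma_H$ to $H$, and let $f=a-b\in L^2(H)$. Put $k(x,y)=|x-\sigma_H(y)|^{-d-\alpha}$ and
\begin{equation*}
D(a)=\int_H\int_H\frac{(a(x)-a(y))^2}{|x-y|^{d+\alpha}}\dd y\dd x,\qquad
C(a,b)=\int_H\int_H(a(x)-b(y))^2k(x,y)\dd y\dd x.
\end{equation*}
The kernel $k$ is symmetric, so $C(a,b)=C(b,a)$. Splitting $\R^d\times\R^d$ along $\partial H$ gives
\begin{equation*}
[w]_\alpha^2=D(a)+D(b)+2C(a,b),\quad [T_Hw]_\alpha^2=2D(a)+2C(a,a),\quad [T^Hw]_\alpha^2=2D(b)+2C(b,b).
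\end{equation*}
All these terms are finite, because $k(x,y)\leq|x-y|^{-d-\alpha}$ on $H\times H$. We have the identity
\begin{equation*}
(a(x)-b(y))^2+(b(x)-a(y))^2-(a(x)-a(y))^2-(b(x)-b(y))^2=2f(x)f(y).
\end{equation*}
It shows that $f(x)f(y)k(x,y)$ is integrable on $H\times H$, and that
\begin{equation}\label{deficit}
2[w]_\alpha^2-[T_Hw]_\alpha^2-[T^Hw]_\alpha^2=4Q,\qquad Q:=\int_H\int_Hf(x)f(y)k(x,y)\dd y\dd x.
\end{equation}

\noindent\textbf{Step 2.} We represent the kernel. On the cone $\Gamma=\{(\tau,\xi)\in\R\times\R^{d-1}:\tau>|\xi|\}$, consider the measure $\mathrm d\mu=(\tau^2-|\xi|^2)^{\alpha/2}\dd\tau\dd\xi$, and let $\kappa=\int_\Gamma e^{-\tau}\dd\mu\in(0,\infty)$. Fix $t>0$ and a unit vector $\eta\in\R^{d-1}$. For real $\zeta\in(-t,t)$, a hyperbolic rotation in the variables $(\tau,\xi\cdot\eta)$ preserves $\Gamma$ and $\mu$, and turns $t\tau-\zeta\,\xi\cdot\eta$ into $\tau\sqrt{t^2-\zeta^2}$. By scaling,
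\begin{equation*}
\int_\Gamma e^{-t\tau+\zeta\,\xi\cdot\eta}\dd\mu=\kappa\,(t^2-\zeta^2)^{-\frac{d+\alpha}2}.
\end{equation*}
Both sides are holomorphic in the strip $|\operatorname{Re}\zeta|<t$, so they also agree for imaginary $\zeta$. Therefore
\begin{equation}\label{kernel}
\int_\Gamma e^{-t\tau+iz\cdot\xi}\dd\mu=\kappa\,(t^2+|z|^2)^{-\frac{d+\alpha}2}\quad\text{for } t>0,\ z\in\R^{d-1}.
\end{equation}

\noindent\textbf{Step 3.} We determine the sign of $Q$. For $g\in L^2(H)$, let $\widehat g(x_1,\xi)=\int g(x_1,x')e^{ix'\cdot\xi}\dd x'$ be the partial Fourier transform, and let
$\mathcal Lg(\tau,\xi)=\int_0^\infty e^{-\tau x_1}\widehat g(x_1,\xi)\dd x_1$. For $\varepsilon>0$, set
\begin{equation*}
k_\varepsilon(x,y)=\big((x_1+y_1+\varepsilon)^2+|x'-y'|^2\big)^{-\frac{d+\alpha}2}.
\end{equation*}
For real $g\in\mathcal C_c(H)$, formula~\eqref{kernel} and Fubini's theorem yield
\begin{equation}\label{square}
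\kappa\int_H\int_Hg(x)g(y)k_\varepsilon(x,y)\dd y\dd x=\int_\Gamma e^{-\varepsilon\tau}|\mathcal Lg|^2\dd\mu.
\end{equation}
Both sides are bounded quadratic forms on $L^2(H)$. For the left side, this follows from Young's inequality and $k_\varepsilon(x,y)\leq(\varepsilon^2+|x-y|^2)^{-(d+\alpha)/2}$. For the right side, the density of $\mu$ is at most $\tau^\alpha$, while the Cauchy-Schwarz inequality and Plancherel's theorem give $\int|\mathcal Lg(\tau,\xi)|^2\dd\xi\leq C\tau^{-1}\|g\|_{L^2}^2$. Hence~\eqref{square} holds for $g=f$. We let $\varepsilon\downarrow0$, using dominated convergence on the left and monotone convergence on the right, and obtain
\begin{equation*}
\kappa Q=\int_\Gamma|\mathcal Lf|^2\dd\mu\geq0.
\end{equation*}
If $Q=0$, then for a.e.\ $\xi$ the Laplace transform of $\widehat f(\cdot,\xi)\in L^2(0,\infty)$ vanishes on $(|\xi|,\infty)$. Thus $\widehat f=0$, and so $f=0$. Together with~\eqref{deficit}, this proves~(i).

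\noindent(ii) Let $U=E_1\cup\dots\cup E_N$. Then $4P_s(\E)=[\one_U]_s^2+\sum_{i=1}^N[\one_{E_i}]_s^2$. Even reflections commute with unions, so it suffices to apply~(i) to each of these $N+1$ functions.
\end{proof}

The next proposition passes from mirrors to rotations. The argument is the one used by Hutchings~\cite{Hutchings} and Mari\c s~\cite{Maris}. We say that $H$ \emph{bisects} $g\in L^1(\R^d;\R^k)$ if $\int_Hg=\frac12\int_{\R^d}g$.

\begin{proposition}\label{bisection}
Let $1\leq k\leq d$. Let $u:\R^d\to\R^m$ be measurable and $G:\R^m\to\R^k$ be Borel, with $g:=G\circ u\in L^1$ and $\int_{\R^d}g\neq0$. Assume that $u=u\circ\sigma_H$ a.e.\ for every half-space $H$ that bisects $g$. Then $u$ is symmetric about an affine subspace of dimension $k-1$.
\end{proposition}

\begin{proof}
Let $W\subseteq\R^d$ be a linear subspace with $\dim W\geq k$. The map
\begin{equation*}
(e,t)\longmapsto\int_{\R^d}\operatorname{sign}(x\cdot e-t)\,g(x)\dd x\in\R^k
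\end{equation*}
is odd and continuous on the unit sphere of $W\times\R$. By the Borsuk-Ulam theorem it has a zero $(e,t)$, and $e\neq0$ because $\int g\neq0$. Hence some half-space with normal in $W$ bisects $g$.

We apply this repeatedly, taking for $W$ the orthogonal complement of the normals already found. This produces $d-k+1$ mutually orthogonal hyperplanes, each of which is a mirror of $u$. Their intersection $V$ has dimension $k-1$. Choose coordinates $x=(x'',y)\in\R^{k-1}\times\R^{d-k+1}$ with $V=\{y=0\}$. Composing the reflections, we see that $u$, and hence $g$, is invariant under $(x'',y)\mapsto(x'',-y)$. This map exchanges the two sides of every hyperplane containing $V$. So every such hyperplane bisects $g$, and is therefore a mirror of $u$. The reflections in these hyperplanes generate the group of isometries that fix $V$ pointwise.
\end{proof}

\subsection{Properties of minimizers and translations of a piece}
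We use the following result of Colombo-Maggi~\cite[Theorem~1.1]{CM}.

\begin{proposition}\label{existence}
For every $v\in(0,\infty)^N$, the infimum in~\eqref{profile} is attained. The boundary $\partial\E$ of an isoperimetric cluster is bounded, and it is a $\mathcal C^1$ hypersurface outside a closed set of Hausdorff dimension at most $d-2$.
\end{proposition}

In particular, $\partial\E$ is compact and $|\partial\E|=0$. By the definition of $\partial\E$, each point outside it has a neighborhood that lies in one phase up to a null set. Consequently,
\begin{equation}\label{constant}
\text{every connected open subset of $\R^d\setminus\partial\E$ lies in a single phase, up to a null set.}
\end{equation}
Applying this to the complement of a large ball, we see that the chambers may be taken bounded.

\begin{proposition}\label{basic}
Let $\gamma=1-\frac sd\in(0,1)$, and let $\beta$ be the $s$-perimeter of a ball of unit volume.
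\begin{enumerate}[label=\rm(\roman*)]
\item For $N=2$, the profile $I_s$ is continuous on $[0,\infty)^2$ and homogeneous of degree $\gamma$, and
\begin{equation}\label{bounds}
\tfrac\beta2\big(v_1^\gamma+v_2^\gamma+(v_1+v_2)^\gamma\big)\leq I_s(v)\leq\beta\big(v_1^\gamma+v_2^\gamma\big).
\end{equation}
\item For every isoperimetric $N$-cluster with volumes $v$, there is a unique $p\in\R^N$ satisfying~\eqref{pressure}. Moreover,
\begin{equation}\label{upper}
I_s(w)\leq I_s(v)+p\cdot(w-v)+o(|w-v|)\quad\text{as } w\to v.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The homogeneity follows by scaling. The lower bound follows from the fractional isoperimetric inequality $P_s(A)\geq\beta|A|^\gamma$ (see~\cite{AL,FS}), applied to $E_1$, $E_2$, and $E_1\cup E_2$. For the upper bound, we take two disjoint balls and use $P_s(A\cup B)\leq P_s(A)+P_s(B)$. The two bounds coincide when $v_1v_2=0$, so $I_s$ is continuous at such points.

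Next, let $v,w\in(0,\infty)^2$ and $t=\min_iw_i/v_i$. We dilate a minimizer for $v$ so that its volumes become $tv$, and we add distant disjoint balls of volumes $w_i-tv_i$ to its chambers. This gives
\begin{equation*}
I_s(w)\leq t^\gamma I_s(v)+\beta\sum_{i=1}^2(w_i-tv_i)^\gamma.
\end{equation*}
The same estimate holds with $v$ and $w$ exchanged, and so $I_s(w)\to I_s(v)$ as $w\to v$.

\noindent(ii) If $\sum_ic_i\int_{E_i}\dv X=0$ for all $X\in\mathcal C_c^\infty(\R^d;\R^d)$, then $\sum_ic_i\one_{E_i}$ is constant, and hence $c=0$. So there are fields $X_1,\dots,X_N$ with $\int_{E_i}\dv X_j=\delta_{ij}$, and $p$ is unique. Given another field $X_0$, consider the clusters $(\mathrm{Id}+\sum_{j=0}^Nt_jX_j)(\E)$ for small $t$. After a change of variables, their $s$-perimeter is the integral~\eqref{per} with an additional factor in the integrand. This factor is smooth in $t$, with derivatives bounded uniformly in $(x,y)$. Thus the $s$-perimeter and the volumes are smooth in $t$. The Lagrange multiplier rule gives~\eqref{pressure} for $X_0$, with $p_j$ equal to the first variation along $X_j$. When $t_0=0$, the volumes are local coordinates for $(t_1,\dots,t_N)$. Using these clusters as competitors, we get~\eqref{upper}.
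\end{proof}

In the classical problem, a detached piece of a cluster can be translated at no cost. In the nonlocal problem, some small translation strictly lowers the energy. The reason is the same as in Earnshaw's theorem of electrostatics.

\begin{proposition}\label{translation}
Let $\E$ be an isoperimetric cluster, and let $D$ be a bounded open set whose topological boundary $\Sigma$ is connected and disjoint from $\partial\E$. Then either $\partial\E\subset D$ or $\partial\E\cap D=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $\partial\E$ meets both $D$ and $\R^d\setminus\overline D$. For small $\rho>0$, the $\rho$-neighborhood of $\Sigma$ is connected and disjoint from $\partial\E$. By~\eqref{constant}, after a change on a null set, it lies in one phase $E_\ell$ with $0\leq\ell\leq N$. For $i\in\{0,\dots,N\}\setminus\{\ell\}$, set
\begin{equation*}
A_i=E_i\cap D,\qquad B_i=E_i\setminus D,\qquad A=\bigcup_{i\neq\ell}A_i,\qquad B=\bigcup_{i\neq\ell}B_i.
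\end{equation*}
Both $A$ and $B$ have positive measure, since $\partial\E$ has points on both sides of $\Sigma$. For $|z|<\rho/2$, the set $A+z$ lies in $D$, at distance at least $\rho$ from $B$. Define a cluster $\E^z$ by its phases
\begin{equation*}
E_i^z=(A_i+z)\cup B_i\quad\text{for } i\neq\ell,\qquad E_\ell^z=\R^d\setminus\big((A+z)\cup B\big).
\end{equation*}
It coincides with $\E$ outside $D$, and each phase keeps its measure inside $D$. So $\E^z$ has the same volumes as $\E=\E^0$.

For disjoint sets we have $P_s(F\cup F')+2L_s(F,F')=P_s(F)+P_s(F')$. We apply this to $E_i^z$ for $i\neq\ell$, and to the complement of $E^z_\ell$. All the terms are finite, because $P_s(\E)<\infty$ and $A+z$ is bounded and at a positive distance from $B$. We obtain
\begin{equation*}
P_s(\E^z)=c-L_s(A+z,B)-\sum_{i\neq\ell}L_s(A_i+z,B_i),
\end{equation*}
where $c$ does not depend on $z$. We may differentiate under the integral signs. Since
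$\Delta|x|^{-d-s}=(d+s)(s+2)|x|^{-d-s-2}$ for $x\neq0$, we find
\begin{equation*}
\Delta_zP_s(\E^z)\big|_{z=0}\leq-(d+s)(s+2)\int_A\int_B\frac{\dd y\dd x}{|x-y|^{d+s+2}}<0.
\end{equation*}
This is impossible, as $z\mapsto P_s(\E^z)$ has a minimum at $z=0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}
We prove the three parts of Theorem~\ref{main} in turn, and then extend the symmetry theorem to other energies.

\begin{theorem}\label{symmetry}
Let $\E$ be an isoperimetric $N$-cluster with volumes $v$. If a half-space $H$ satisfies $|E_i\cap H|=v_i/2$ for $i=1,\dots,N$, then $\E$ is invariant under $\sigma_H$. If $N\leq d$, then $\E$ is symmetric about an affine subspace of dimension $N-1$.
\end{theorem}

\begin{proof}
For such an $H$, both $T_H\E$ and $T^H\E$ have volumes $v$. By~\eqref{cluster-refl},
\begin{equation*}
2I_s(v)\leq P_s(T_H\E)+P_s(T^H\E)\leq2P_s(\E)=2I_s(v).
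\end{equation*}
So equality holds in~\eqref{cluster-refl}, and $\E$ is invariant under $\sigma_H$. The second assertion follows from Proposition~\ref{bisection} with $k=m=N$, $u=(\one_{E_1},\dots,\one_{E_N})$, and $G$ the identity.
\end{proof}

\begin{theorem}\label{connected}
Let $N\geq2$, and let $\E$ be an isoperimetric $N$-cluster. Then:
\begin{enumerate}[label=\rm(\roman*)]
\item $\partial\E$ is connected;
\item some point belongs to at least three of the sets $\partial E_0,\dots,\partial E_N$;
\item $\E$ is not invariant under $x\mapsto2z-x$ for any $z\in\R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $\partial\E$ is the union of two disjoint non-empty compact sets $K_1$ and $K_2$. Take $\psi\in\mathcal C_c^\infty(\R^d)$ with $\psi=1$ on $K_1$ and $\psi=0$ on $K_2$, and a regular value $c\in(0,1)$ of $\psi$. The set $\{\psi=c\}$ is disjoint from $\partial\E$, and it is a finite union of disjoint compact connected smooth hypersurfaces. Join a point $x^1\in K_1$ to a point $x^2\in K_2$ by a smooth path transversal to this set. The function $\psi-c$ changes sign at each crossing, so the number of crossings is odd. Hence one component $\Sigma$ is crossed an odd number of times. By the Jordan-Brouwer theorem, $\Sigma$ is the boundary of a bounded domain $D$, and exactly one of $x^1,x^2$ lies in $D$. This contradicts Proposition~\ref{translation}.

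\noindent(ii) Every point of $\partial\E$ lies on the boundaries of at least two phases. Suppose that no point lies on three. Then the closed sets $\partial E_i\cap\partial E_j$, $i<j$, are pairwise disjoint and cover $\partial\E$. By~(i), only one of them is non-empty. There are at least three phases, so some phase has an empty boundary. That phase is null or has a null complement, which is false.

\noindent(iii) Suppose that $\E$ is invariant under $x\mapsto2z-x$. Then every hyperplane through $z$ bisects all the chambers. By Theorem~\ref{symmetry}, $\E$ is invariant under the reflections in all these hyperplanes, and hence under all rotations about $z$. Thus $\partial\E=\{x:|x-z|\in S\}$ for some non-empty set $S\subset[0,\infty)$. By~(i), $S$ is an interval, and since $|\partial\E|=0$, it is a single point. So $\R^d\setminus\partial\E$ has at most two components. By~\eqref{constant}, at most two phases have positive measure, which contradicts $N\geq2$.
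\end{proof}

We now take $N=2$. The idea of deducing concavity from the absence of too symmetric minimizers is due to Hutchings~\cite{Hutchings}.

\begin{theorem}\label{concave}
The function $I_s$ is strictly concave on $[0,\infty)^2$ and strictly increasing in each variable. The pressures of a fractional double bubble with volumes $v$ satisfy $p_1,p_2>0$, and $p_1>p_2$ if $v_1<v_2$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove strict concavity along segments of negative slope. Let $v^0,v^1\in[0,\infty)^2$, and assume that $a=v^1-v^0$ satisfies $a_1a_2<0$. We claim that
\begin{equation}\label{chord}
\varphi(t):=I_s(v^0+ta)-(1-t)I_s(v^0)-tI_s(v^1)>0\quad\text{for } 0<t<1.
\end{equation}
Suppose not. Since $\varphi$ is continuous and $\varphi(0)=\varphi(1)=0$, it attains its minimum over $[0,1]$ at some $t_0\in(0,1)$. Put $v=v^0+t_0a\in(0,\infty)^2$ and $\delta=\min\{t_0,1-t_0\}$. Then
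\begin{equation}\label{midpoint}
2I_s(v)\leq I_s(v+\theta a)+I_s(v-\theta a)\quad\text{for }|\theta|\leq\delta.
\end{equation}

Let $\E$ be a fractional double bubble with volumes $v$. For each $e\in\Sp^{d-1}$, choose $h(e)\in\R$ such that $H_e=\{x\cdot e>h(e)\}$ bisects the function $|a_2|\one_{E_1}+|a_1|\one_{E_2}$. The vector $(2|E_i\cap H_e|-v_i)_{i=1,2}$ is then orthogonal to $(|a_2|,|a_1|)$, and so is $a$. Hence there is $\theta(e)\in\R$ with
\begin{equation*}
2|E_i\cap H_e|=v_i+\theta(e)a_i\quad\text{for } i=1,2.
\end{equation*}
Two admissible values of $h(e)$ bound a slab that meets $E_1\cup E_2$ in a null set. So $\theta(e)$ does not depend on the choice of $h(e)$, and $\theta(-e)=-\theta(e)$. The function $\theta$ is also continuous. Indeed, $h$ is bounded because the chambers are bounded, and if $e^n\to e$, then every limit point of $h(e^n)$ is an admissible value of $h(e)$.

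The clusters $T_{H_e}\E$ and $T^{H_e}\E$ have volumes $v\pm\theta(e)a$. If $|\theta(e)|\leq\delta$, then~\eqref{midpoint} and~\eqref{cluster-refl} give
\begin{equation*}
2I_s(v)\leq P_s(T_{H_e}\E)+P_s(T^{H_e}\E)\leq2P_s(\E)=2I_s(v).
\end{equation*}
In that case $\E$ is invariant under $\sigma_{H_e}$, and therefore $\theta(e)=0$. As $\Sp^{d-1}$ is connected, the range of $\theta$ is an interval symmetric about $0$. It meets $[-\delta,\delta]$ only at $0$, so $\theta\equiv0$. Thus $\E$ has a mirror orthogonal to every direction. The composition of the reflections in $d$ mutually orthogonal mirrors is a point reflection. This contradicts Theorem~\ref{connected}-(iii), and~\eqref{chord} follows.

\noindent\textbf{Step 2.} We prove the monotonicity. A segment in $[0,\infty)^2$ parallel to a coordinate axis is a limit of segments of negative slope in $[0,\infty)^2$. By~\eqref{chord} and continuity, $I_s$ is concave in each variable separately. By~\eqref{bounds}, it tends to infinity in each variable. A concave function on $[0,\infty)$ that tends to infinity is strictly increasing.

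\noindent\textbf{Step 3.} We prove strict concavity in the whole quadrant. The function $J=I_s^{1/\gamma}$ is homogeneous of degree one and positive away from the origin. Let $v,w\in[0,\infty)^2$ be linearly independent. The points $v/J(v)$ and $w/J(w)$ are distinct, and $I_s=1$ at both. By Step~2, the segment joining them has negative slope. By~\eqref{chord}, $I_s>1$ at its interior point $(v+w)/(J(v)+J(w))$, which means that
\begin{equation*}
J(v+w)>J(v)+J(w).
\end{equation*}
Hence, for $0<t<1$,
\begin{equation*}
I_s\big((1-t)v+tw\big)>\big((1-t)J(v)+tJ(w)\big)^\gamma\geq(1-t)I_s(v)+tI_s(w).
\end{equation*}
Along rays from the origin, strict concavity follows from the homogeneity, since $0<\gamma<1$.

\noindent\textbf{Step 4.} We compare the pressures. By~\eqref{upper} and strict concavity,
\begin{equation*}
I_s(w)<I_s(v)+p\cdot(w-v)\quad\text{for all } w\in[0,\infty)^2\setminus\{v\}.
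\end{equation*}
Increasing one coordinate of $v$ and using Step~2, we get $p_1,p_2>0$. If $v_1<v_2$, we take $w=(v_2,v_1)$. Then $I_s(w)=I_s(v)$, and so $(p_1-p_2)(v_2-v_1)>0$.
\end{proof}

Theorems~\ref{symmetry}, \ref{connected}, and~\ref{concave} together prove Theorem~\ref{main}.

\subsection*{Further symmetry results for other nonlocal energies}
The proof of Theorem~\ref{symmetry} uses neither the regularity of the minimizer nor an Euler-Lagrange equation. We give two more settings in which it applies.

\medskip
\noindent\textbf{(a) Vector-valued Gagliardo energies.}
Let $s\in(0,1)$ and $1\leq p\leq2$. Let $Z\subseteq\R^m$ be a Borel set containing $0$, let $F:\R^m\to\R$ and $G:\R^m\to\R^k$ be Borel maps, and let $c\in\R^k\setminus\{0\}$. We minimize
\begin{equation}\label{gagliardo}
\mathcal J(u)=\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\dd y\dd x+\int_{\R^d}F(u)\dd x
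\end{equation}
among all $u\in W^{s,p}(\R^d;\R^m)$ with values in $Z$ such that $F(u),G(u)\in L^1$ and $\int_{\R^d}G(u)\dd x=c$. Problems of this type with $p=2$ are treated in~\cite{LM}. For $p<2$, we combine Proposition~\ref{reflection} with Schoenberg's Hilbert space representation of $|a-b|^p$, see~\cite{Schoenberg}.

\begin{theorem}\label{vector}
If $1\leq k\leq d$, then every minimizer of this problem is symmetric about an affine subspace of dimension $k-1$. In particular, for $k=1$ every minimizer is radial about some point.
\end{theorem}

\begin{proof}
Write $\mathcal W(u)$ for the double integral in~\eqref{gagliardo}. We claim that, for every half-space $H$,
\begin{equation}\label{p-refl}
\mathcal W(T_Hu)+\mathcal W(T^Hu)\leq2\mathcal W(u),
\end{equation}
with equality only if $u=u\circ\sigma_H$ a.e. For $p=2$, we apply Proposition~\ref{reflection}-(i) to each component. For $p<2$, rotation invariance and scaling give
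\begin{equation*}
|a-b|^p=C_{m,p}\int_{\R^m}\big|e^{i\xi\cdot a}-e^{i\xi\cdot b}\big|^2\frac{\dd\xi}{|\xi|^{m+p}}\quad\text{for } a,b\in\R^m,
\end{equation*}
with $0<C_{m,p}<\infty$. The function $w_\xi=e^{i\xi\cdot u}-1$ belongs to $L^2(\R^d)$, since $|w_\xi|^2\leq2^{2-p}|\xi|^p|u|^p$. By Tonelli's theorem,
\begin{equation*}
\mathcal W(u)=C_{m,p}\int_{\R^m}[w_\xi]_{sp}^2\,\frac{\dd\xi}{|\xi|^{m+p}}.
\end{equation*}
The same formula holds for $T_Hu$ and $T^Hu$, with $T_Hw_\xi$ and $T^Hw_\xi$ in place of $w_\xi$. So Proposition~\ref{reflection}-(i) yields~\eqref{p-refl}. If equality holds, then $w_\xi=w_\xi\circ\sigma_H$ a.e.\ for almost every $\xi$, and hence $u=u\circ\sigma_H$ a.e.

Now let $u$ be a minimizer, and let $H$ bisect $G(u)$. Then $T_Hu$ and $T^Hu$ are admissible, and $\int F(T_Hu)+\int F(T^Hu)=2\int F(u)$. Minimality forces equality in~\eqref{p-refl}, and Proposition~\ref{bisection} completes the proof.
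\end{proof}

Theorem~\ref{vector} needs no sign condition on $u$, and no cooperativity or smoothness of $F$ and $G$. It also covers clusters with unequal surface tensions. Indeed, take $p=2$, the order $s/2$, $F=0$, a set $Z=\{z_0=0,z_1,\dots,z_N\}$ of distinct points, and $G_i=\one_{\{z_i\}}$. Then $\mathcal J$ is twice the energy $\sum_{i<j}|z_i-z_j|^2L_s(E_i,E_j)$. The weighted perimeters $\sum_ic_iP_s(E_i)$ of~\cite{CN}, with $c_i>0$, correspond to $z_i=\sqrt{c_i}\,e_i-\sqrt{c_0}\,e_0$, where $e_0,\dots,e_N$ are orthonormal.

\medskip
\noindent\textbf{(b) Partitions of the sphere.}
Let $s\in(0,1)$. For $w\in L^2(\Sp^d)$ with spherical harmonic expansion $w=\sum_\ell w_\ell$, put
\begin{equation*}
q(w)=\sum_{\ell\geq0}\lambda_\ell^{s/2}\|w_\ell\|_{L^2}^2,\qquad\lambda_\ell=\ell(\ell+d-1).
\end{equation*}
Up to a constant factor, $q(\one_A)$ is the $s$-perimeter of $A\subset\Sp^d$ defined through the heat kernel, see~\cite{CFS}. Here reflection positivity comes from comparing the Dirichlet and Neumann resolvents, as in Glimm-Jaffe~\cite{GJ}.

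\begin{theorem}
Let $1\leq N\leq d$, and let $(E_0,\dots,E_N)$ minimize $\sum_iq(\one_{E_i})$ among the partitions of $\Sp^d$ with prescribed volumes. Then there is an $N$-dimensional linear subspace $V\subset\R^{d+1}$ such that every $E_i$ is invariant, up to null sets, under all orthogonal maps that fix $V$ pointwise.
\end{theorem}

\begin{proof}
We first prove the analog of Proposition~\ref{reflection}-(i). Let $H$ be an open hemisphere, and let $w$ be real with $q(w)<\infty$. Split $w=w_e+w_o$ into its even and odd parts under $\sigma_H$, and set $f=T_Hw_o$. Then $T_Hw=w_e+f$, $T^Hw=w_e-f$, and $q(w)=q(w_e)+q(w_o)$. By the parallelogram law, it suffices to show that $q(f)\leq q(w_o)$, with equality only if $f=0$.

For a constant $C_s>0$, we have
\begin{equation*}
q(g)=C_s\int_0^\infty\Big(\|g\|_{L^2}^2-t\big\langle g,(t-\Delta)^{-1}g\big\rangle\Big)t^{\frac s2-1}\dd t.
\end{equation*}
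The functions $f$ and $w_o$ have the same $L^2$-norm. The quantity $\langle g,(t-\Delta)^{-1}g\rangle$ is twice the maximum of $\int_H(2f\phi-|\nabla\phi|^2-t\phi^2)$, taken over $\phi\in H^1_0(H)$ when $g=w_o$ and over $\phi\in H^1(H)$ when $g=f$. Hence $q(f)\leq q(w_o)$. If equality holds, then for a.e.\ $t>0$ the unique maximizer in $H^1(H)$, namely $\sum_\ell(t+\lambda_\ell)^{-1}f_\ell$, has zero trace on $\partial H$. This trace is a meromorphic function of $t$, so its residues $f_\ell|_{\partial H}$ vanish. Since $f_\ell$ is even, its normal derivative vanishes on $\partial H$ as well. A harmonic polynomial with zero Cauchy data on a hyperplane is zero, and so $f=0$.

The minimum is finite, because sets with smooth boundary have finite $s$-perimeter. As in Theorem~\ref{symmetry}, every hyperplane through the origin that bisects $E_1,\dots,E_N$ is now a mirror of the partition. By the Borsuk-Ulam theorem, every linear subspace of dimension at least $N+1$ contains the normal of such a hyperplane. So there are $d+1-N$ mutually orthogonal mirrors. We take $V$ to be their intersection, and we conclude as in Proposition~\ref{bisection}.
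\end{proof}

\end{document}
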